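# Pull-in and finite-time touchdown in the free boundary model of electrostatic MEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that pull-in occurs in the full free boundary model of a clamped, electrostatically actuated beam or plate. Every solution either touches the ground plate in finite time or approaches the set of equilibria. Equilibria cease to exist above a finite voltage, so above that voltage every solution touches down. This holds for every smooth plate and every aspect ratio, with or without inertia. For thin beams without tension and inertia we prove the complete pull-in conjecture: the static and dynamic thresholds are sharp and equal. The main tool is the convexity of the electrostatic energy as a function of the deflection.

## 1. Introduction

### The model

Let $D\subset\mathbb R^n$, $n\in\{1,2\}$, be a bounded smooth domain. Fix $\beta>0$ and $\tau,\gamma\ge0$, and let $A=\beta\Delta^2-\tau\Delta$ with clamped boundary conditions. A plate with deflection $u>-1$ is suspended above a ground plate at height $-1$. For an aspect ratio $\varepsilon>0$, the potential $\psi_u$ solves

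$$\varepsilon^2\Delta_x\psi+\partial_z^2\psi=0\ \text{ in }\Omega(u)=\{x\in D,\ -1<z<u(x)\},\qquad \psi=\frac{1+z}{1+u(x)}\ \text{ on }\partial\Omega(u).$$

With $\nabla_\varepsilon=(\varepsilon\nabla_x,\partial_z)$, the electrostatic energy and force are

$$J(u)=\int_{\Omega(u)}|\nabla_\varepsilon\psi_u|^2,\qquad g(u)(x)=|\nabla_\varepsilon\psi_u(x,u(x))|^2 .$$

The plate moves according to

$$\gamma^2u_{tt}+u_t+Au=-\lambda g(u)\ \text{ in }D,\qquad u=\partial_\nu u=0\ \text{ on }\partial D, \tag{1}$$

where $\lambda>0$ is proportional to the square of the voltage. We also allow the reduced model $\varepsilon=0$, in which $J(u)=\int(1+u)^{-1}$ and $g(u)=(1+u)^{-2}$.

The central conjecture for this model is the *pull-in instability* [2, §1.3]. Equilibria should exist exactly up to a voltage $\lambda^{stat}$. A plate released from rest should reach $-1$ in finite time exactly above a voltage $\lambda^{dyn}\le\lambda^{stat}$. The two thresholds should agree when $\gamma=0$.

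### Previous results

For (1) with $\varepsilon>0$, the best results I know are due to Laurençot and Walker.

- The problem is locally well posed for $n=1$ [3], and for $n=2$ when $\gamma=0$ and $D$ is convex [4].
- A finite-time singularity, if there is one, is a touchdown. This is known for $\gamma=0$, and for $n=1$ with small $\gamma$ [3, 5]. Nik [11] treats hinged plates.
- Equilibria exist for small $\lambda$. Nonexistence for large $\lambda$ was obtained for beams with small $\varepsilon$ [3] and for the disc [4].
- Whether a finite-time singularity occurs for *any* voltage and *any* initial state is stated as an open problem in [5].

For the membrane ($\beta=\gamma=0$, $n=1$), Escher, Laurençot and Walker [6] obtained a singularity for large $\lambda$, but it is not known to be a touchdown.

More is known when $\varepsilon=0$. For the membrane without inertia, $\lambda^{dyn}=\lambda^{stat}$ [9]. For clamped plates, only $\lambda^{dyn}\le\lambda^{stat}$ was known, on an interval or a disc [7, 8].

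### New results

Let $\Lambda$ be the set of $\lambda>0$ for which (1) has an equilibrium, and put $\lambda^*=\sup\Lambda$.

Solutions are understood in the finite-energy sense of Section 3. This class contains the strong solutions of [3, 4]. For $\gamma=0$, their unique maximal strong solution is also maximal in our sense, so the theorems apply to it as stated.

**Theorem A (dichotomy).** *Let $\varepsilon,\gamma,\tau\ge0$ and $\lambda>0$. For every $u^0\in H^2_0(D)$ with $u^0>-1$, and every initial velocity in $L^2(D)$ if $\gamma>0$, there is a maximal solution on an interval $[0,T)$. Every maximal solution satisfies one of the following.*

1. *$T<\infty$ and $\min u(t)\to-1$ as $t\to T$.*
2. *$T=\infty$, $\inf_{t,x}u>-1$ and $\sup_t\|u(t)\|_{H^2}<\infty$. Every sequence $t_k\to\infty$ has a subsequence along which $u(t_k)$ converges uniformly to an equilibrium.*

*In particular, (1) has a global solution if and only if $\lambda\in\Lambda$.*

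**Theorem B (pull-in).** *We have $0<\lambda^*<\infty$. For $\lambda>\lambda^*$, every maximal solution touches down in finite time, whatever the initial state and the inertia.*

**Theorem C (sharp threshold).** *Let $D=(-1,1)$. Then $\lambda^*\in\Lambda$ for every $\varepsilon$. There is $\varepsilon_0>0$ such that for $0\le\varepsilon\le\varepsilon_0$:*

1. *$\Lambda=(0,\lambda^*]$.*
2. *If $\tau=\gamma=0$, the solution starting from rest is global for $\lambda\le\lambda^*$ and touches down in finite time for $\lambda>\lambda^*$.*

To my knowledge, Theorem C(2), and Theorems A and B for general plates, are new even for $\varepsilon=0$.

Section 6 treats the model with a dielectric layer from [1]. There it was asked whether minimizers touch the layer. We show that, without self-stretching, they do at large voltage.

I do not prove that $\Lambda$ is an interval for $n=2$ or for large $\varepsilon$. I do not claim uniqueness of finite-energy solutions when $\gamma>0$.

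### Method

Problem (1) has no comparison principle, and $g$ is nonlocal. We show that $J$ is convex, using level-set coordinates, a device that goes back to Friedrichs [10]. The shape derivative formula $J'=-g$ of [1, 3] then becomes the global inequality

$$J(v)\ge J(u)-\int g(u)(v-u).$$

Suitable choices of $v$ give all the force estimates needed for Theorems A and B. We combine them with Levine's concavity method [12].

### Notation

We write $\|\cdot\|$ for the $L^2$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ product and the dualities extending it. Put

$$\|u\|_A^2=\langle Au,u\rangle,\qquad h=1+u,\qquad u_-=\max(-u,0),\qquad d=\operatorname{dist}(\cdot,\partial D).$$

Let $\mathcal L$ be the space of Lipschitz functions vanishing on $\partial D$. Let $X=C_0(D)\cap H^1_0(D)$, with norm $\|u\|_\infty+\|\nabla u\|$. The subsets on which $\min u>-1$ are $\mathcal L_+$ and $X_+$, and $\mathcal V=X_+\cap H_0^2$.

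The space $C_c^\infty(D)$ is dense in $X$, and truncations are continuous on $X$. Also $H_0^2\subset H_0^{5/4}\subset X$, the first embedding being compact.

## 2. The electrostatic energy

**Lemma 1.** *The functional $J$ is smooth on $\mathcal L_+$ for the Lipschitz norm. As $\varepsilon\to0$, $J_\varepsilon\to J_0$ in $C^2$, uniformly on each set $\{\|\nabla u\|_\infty\le R,\ h\ge1/R\}$. If $u\in\mathcal L_+\cap C^{1,\alpha}(\overline D)$, then*

$$DJ(u)\zeta=-\int g(u)\zeta\qquad(\zeta\in C_c^\infty(D)).$$

*Proof.* Let $\varepsilon>0$, $\eta=(1+z)/h$ and $Q=D\times(0,1)$. Then

$$J(u)=\min_{\theta\in\eta+H_0^1(Q)}\int_Q M\nabla_\varepsilon\theta\cdot\nabla_\varepsilon\theta,\qquad M=\begin{pmatrix}hI&-\varepsilon\eta\nabla h\\-\varepsilon\eta\nabla h^T&(1+\varepsilon^2\eta^2|\nabla h|^2)/h\end{pmatrix}.$$

Let $P$ be the orthogonal projection of $L^2(Q)^{n+1}$ onto $\nabla_\varepsilon H_0^1(Q)$, and let $e=(0,1)$. With the inverse taken on the range of $P$,

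$$J(u)=\langle Me,e\rangle-\langle(PMP)^{-1}PMe,PMe\rangle .$$

So $J$ is smooth. On the stated sets $M$ is uniformly elliptic, and each derivative of $J$ is bounded uniformly in $\varepsilon\le1$.

Cauchy–Schwarz on vertical segments, and the competitor $\theta=\eta$, give

$$\int\frac1h\le J(u)\le\int\frac{1+\varepsilon^2|\nabla u|^2}{h}. \tag{2}$$

Thus $J_\varepsilon\to J_0$ uniformly on these sets. Taylor's formula and the bound on third derivatives upgrade this to $C^2$ convergence.

Differentiating the minimum gives, with $\psi=\psi_u$ and $\omega=\zeta\,(1+z)/h$,

$$DJ(u)\zeta=\int_{\Omega(u)}\big(|\nabla_\varepsilon\psi|^2\omega_z-2\psi_z\nabla_\varepsilon\psi\cdot\nabla_\varepsilon\omega\big).$$

The integrand equals $\partial_z(\omega|\nabla_\varepsilon\psi|^2)-2\nabla_\varepsilon\cdot(\omega\psi_z\nabla_\varepsilon\psi)$. By Schauder theory, $\psi$ is $C^1$ up to the boundary over $\operatorname{supp}\zeta$. On the graph, $\nabla_x\psi=-\psi_z\nabla u$. The divergence theorem gives $-\int g(u)\zeta$. ∎

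Fix a ball $B$ with $\overline B\subset D$.

**Lemma 2.** *The following hold on $\mathcal L_+$.*

(a) *$J$ is convex and nonincreasing.*

(b) *If $h\ge\kappa>0$, then $0\le J(u)\le\kappa^{-1}(|D|+\varepsilon^2\|\nabla u_-\|^2)$.*

(c) *For $0<m\le1$, $\ J(u)-J(u+(m-h)_+)\ge m^{-2}\int(m-h)_+$.*

(d) *For each $K>0$ there are $0\le\zeta\in C_c^\infty(D)$ and $c>0$ such that $\int_Bh\le K$ implies $J(u)-J(u+\zeta)\ge c$. They can be chosen uniformly for bounded $\varepsilon$.*

*Proof.* All four statements are elementary for $\varepsilon=0$, so let $\varepsilon>0$. The domain $\Omega(u)$ satisfies an exterior cone condition. Hence $\psi=\psi_u$ is continuous on its closure, and $0\le\psi\le1$.

*Convexity.* For small $s>0$, the function $\psi(x,z+s)-\psi(x,z)$ is nonnegative on the boundary of $\{-1<z<u(x)-s\}$, hence inside. So $\psi_z\ge0$, and $\psi_z>0$ by the strong maximum principle.

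Define $Z$ by $\psi(x,Z(x,s))=s$. It is continuous on $\overline Q$ and smooth inside, with $Z_s>0$. Its boundary values are

$$Z(x,0)=-1,\qquad Z(x,1)=u(x),\qquad Z(x,s)=s-1\quad(x\in\partial D).$$

A change of variables gives

$$J(u)=\int_Q\frac{1+\varepsilon^2|\nabla_xZ|^2}{Z_s}\,dx\,ds. \tag{3}$$

The integrand is a convex function of $(\nabla_xZ,Z_s)$.

Let $Z_0,Z_1$ correspond to $u_0,u_1$, and let $0<t<1$. Inverting $(1-t)Z_0+tZ_1$ in $s$ gives a function on $\Omega((1-t)u_0+tu_1)$ with the required boundary values. By the same change of variables, its energy is at most $(1-t)J(u_0)+tJ(u_1)$. Dirichlet's principle gives convexity.

*Raising the plate.* Let $v\ge u$, and extend $\psi_u$ by $1$ to $\Omega(v)$. Then $\psi_u-\psi_v\in H_0^1(\Omega(v))$, so

$$J(u)-J(v)=\int_{\Omega(v)}|\nabla_\varepsilon(\psi_u-\psi_v)|^2\ge\int_{\{v>u\}}\frac{(1-\psi_v(x,u(x)))^2}{v-u}\,dx. \tag{4}$$

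The last step is Cauchy–Schwarz on the segments $u(x)<z<v(x)$. This completes (a). Part (b) follows from $J(u)\le J(-u_-)$ and (2).

For (c), take $v=\max(u,m-1)$. The maximum principle on $D\times(-1,m-1)$ gives $\psi_v\le(1+z)/m$. Insert this in (4).

For (d), let $m=4K/|B|$, choose $\zeta$ equal to $m$ on $B$, and put $v=u+\zeta$. Let $\rho>0$ be the first Dirichlet eigenfunction of $B$, with $-\Delta\rho=k^2\rho$ and $\max\rho=1$. The maximum principle on $B\times(-1,m-1)$ gives

$$1-\psi_v(x,z)\ge\rho(x)\,\frac{\sinh(\varepsilon k(m-1-z))}{\sinh(\varepsilon km)} .$$

The set $S=B\cap\{h\le m/2\}$ has measure at least $|B|/2$. So (4) yields

$$J(u)-J(v)\ge\frac{1}{4m\cosh^2(\varepsilon km/2)}\int_S\rho^2\ge c.\qquad∎$$

### Forces

By (b), $J$ is bounded on the Lipschitz elements of

$$\mathcal O_R=\{u\in X:\ \|u\|_X\le R,\ h\ge1/R\},\qquad R\ge1.$$

The $1/(2R)$-neighbourhood of $\mathcal O_R$ lies in $\mathcal O_{2R}$. Since $J$ is convex, it is Lipschitz on $\mathcal L\cap\mathcal O_R$ for the norm of $X$, uniformly for bounded $\varepsilon$. Hence $J$ extends uniquely to a continuous function on $X_+$, Lipschitz on each $\mathcal O_R$. Lemma 2 holds on $X_+$ by approximation.

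We call $G\in X^*$ a *force at $u$* if

$$J(v)\ge J(u)-\langle G,v-u\rangle\qquad\text{for all }v\in X_+. \tag{5}$$

We use the following consequences.

- Forces are nonnegative functionals, because $J$ is nonincreasing.
- Forces at points of $\mathcal O_R$ are bounded in $X^*$.
- If $u\in\mathcal V$ and $G\in H^{-2}$ satisfies (5) for all $v\in\mathcal V$, then $G$ extends to a force. This follows from the Lipschitz bound and density.
- At a Lipschitz $u$, the unique force is $-DJ(u)$. It equals $g(u)$ if $u\in C^{1,\alpha}$. For $n=1$ this covers every $u\in\mathcal V$.

Put $N(u)=|D|+\varepsilon^2\|\Delta u\|_{L^1}$. For $u\in\mathcal V$ we have $\|\nabla u_-\|^2=\int u_-\Delta u\le\|\Delta u\|_{L^1}$. Therefore

$$J(u)\le\kappa^{-1}N(u)\le C\kappa^{-1}(1+\|u\|_A)\qquad\text{if }h\ge\kappa. \tag{6}$$

**Lemma 3.** *If $G$ is a force at $u\in\mathcal V$, then*

$$-\langle G,u\rangle\ge4J(u)+\tfrac14\langle G,u_-\rangle-33N(u), \tag{7}$$

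$$|\{h\le s\}|\le8s^2\langle G,u_-\rangle\qquad(0<s\le\tfrac12). \tag{8}$$

*Proof.* Take $v=\frac78u$ in (5). Since $J(v)\le8N(u)$,

$$-\langle G,u\rangle\ge8J(u)-64N(u).$$

Next take $v=-\frac12u_-$. Since $J(v)\le2N(u)$ by Lemma 2(b),

$$-\langle G,u\rangle\ge\tfrac12\langle G,u_-\rangle-2N(u).$$

The average of these two inequalities is (7).

For (8), put $m=2s$. Since $(m-h)_+\le mu_-$, (5) and Lemma 2(c) give

$$m\langle G,u_-\rangle\ge\langle G,(m-h)_+\rangle\ge m^{-2}s\,|\{h\le s\}|.\qquad∎$$

**Lemma 4.** *For each $R$ there is $\kappa>0$, independent of $\varepsilon$, with the following property. If $G$ is a force at $u\in\mathcal V$ and $\|u\|_A+\langle G,u_-\rangle\le R$, then $h\ge\kappa$.*

*Proof.* Otherwise, compactness and (8) give a function $h\in H^2(D)$ such that $h\ge0$, $h=1$ on $\partial D$, $h(x_0)=0$ at some $x_0\in D$, and

$$|\{h<s\}|\le8Rs^2\qquad(s\le\tfrac12).$$

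By the Sobolev–Poincaré inequality, $h$ differs on $B_r(x_0)$ from an affine function by at most

$$Cr^{2-n/2}\|D^2h\|_{L^2(B_r(x_0))}=o(r).$$

Hence, for $|y|<r$,

$$h(x_0+y)\le h(x_0+y)+h(x_0-y)-2h(x_0)=o(r).$$

It follows that $|B_r|=o(r^2)$, which is false for $n\le2$. ∎

An *equilibrium* is a function $u\in\mathcal V$ such that $G=-Au/\lambda$ is a force at $u$. Interpolation between $A^{-1}:H^{-2}\to H^2$ and $A^{-1}:L^2\to H^4$ gives

$$\|u\|_{H^{11/4}}\le C\|Au\|_{H^{-5/4}}\le C\lambda\|G\|_{X^*}. \tag{9}$$

So equilibria are exactly the $C^{1,\alpha}$ solutions of $Au=-\lambda g(u)$ in $\mathcal V$. If $D$ is convex, then $g(u)\in L^2$ for admissible $u\in W^{2,3}$ [3, 4], so these are the usual $H^4$ stationary solutions.

## 3. Proof of Theorem A

A *solution* on $[0,T)$ is a function $u:[0,T)\to\mathcal V$ with the following properties.

- The function $u$ is weakly continuous in $H^2_0$, $u_t\in L^2_{loc}([0,T);L^2)$, and $\gamma u_t$ is weakly continuous in $L^2$.
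- In distributions, $\gamma^2u_{tt}+u_t+Au=-\lambda G$. Here $G\in L^\infty_{loc}([0,T);H^{-2})$, and $G(t)$ is a force at $u(t)$ for almost every $t$.
- For all $t$,

$$\frac{\gamma^2}2\|u_t\|^2+\frac12\|u\|_A^2-\lambda J(u)\le E(t):=E_0-\int_0^t\|u_t\|^2, \tag{10}$$

where $E_0$ is the value of the left side at $t=0$.

Solutions are continuous with values in $X$. A solution is *maximal* if it has no proper extension.

The strong solutions of [3, 4] satisfy (10), by [3, 5], and so are solutions in this sense. For $\gamma=0$, those papers show that a finite maximal time forces $\liminf\min u=-1$. A maximal strong solution is therefore maximal here too.

**Lemma 5.** *Given $\kappa>0$ and an upper bound for $E_0$, there are $M,\eta>0$ such that:*

(i) *if $h(t)\ge\kappa/2$, then $\|u(t)\|_A^2+\gamma^2\|u_t(t)\|^2+\int_0^t\|u_t\|^2\le M$;*

(ii) *if $h(t_0)\ge\kappa$ and $\int_{t_0}^{t_1}\|u_t\|\le\eta$, then $h>\kappa/2$ on $[t_0,t_1]$.*

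*Proof.* Part (i) follows from (6) and (10). For (ii), suppose $\min h$ first reaches $\kappa/2$ at a time $t\le t_1$. By (i) and Agmon's inequality,

$$\kappa/2\le\|u(t)-u(t_0)\|_\infty\le C\|u(t)-u(t_0)\|^{1/2}\|u(t)-u(t_0)\|_A^{1/2}\le C\eta^{1/2}M^{1/4}.$$

This is impossible for small $\eta$. ∎

**Step 1: existence and continuation.** Use Galerkin approximations in the eigenfunctions of $A$. By Lemma 1 these solve smooth ordinary differential equations, and they satisfy (10) with equality. So Lemma 5 applies to them.

Let $\kappa=\frac12\min(1+u^0)$. For large $k$, the approximation $u_k$ exists and satisfies $1+u_k\ge\kappa/2$ on $[0,\eta^2/M]$, together with the bound (i). Along a subsequence, $u_k\to u$ uniformly in time with values in $X$.

The forces $G_k=-DJ(u_k)$ are uniformly bounded in $X^*$. We may assume that they converge weakly-$*$ to some $G$ in $L^\infty(H^{-2})$. For $v\in\mathcal V$,

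$$J(v)\ge J(u(t))-\langle G_k(t),v-u(t)\rangle-o(1)$$

uniformly in $t$. Passing to the limit for a countable dense set of $v$ shows that $G(t)$ is a force for almost every $t$. The remaining terms of the equation are linear, and (10) follows by lower semicontinuity.

Concatenation preserves (10), so maximal solutions exist by Zorn's lemma.

Suppose that $T<\infty$ and $h(t_k)\ge\kappa>0$ along some sequence $t_k\to T$. Lemma 5(i) gives $u_t\in L^2(0,T;L^2)$, and then (ii) gives $h\ge\kappa/2$ near $T$. Hence $u$, $\gamma u_t$ and $\gamma^2u_{tt}$ are bounded in $H^2$, $L^2$ and $H^{-2}$ respectively. So $(u,\gamma u_t)$ has a weak limit at $T$ satisfying (10), and the solution extends beyond $T$. Thus a maximal solution with $T<\infty$ satisfies alternative 1.

From now on, let $T=\infty$.

**Step 2: the dissipation is finite.** Put $P=\gamma^2\langle u,u_t\rangle+\frac12\|u\|^2$. This function is locally absolutely continuous, and almost everywhere

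$$P'=\gamma^2\|u_t\|^2-\|u\|_A^2-\lambda\langle G,u\rangle.$$

Apply (7), bound $4\lambda J$ from below by (10), and use $33\lambda N(u)\le\frac12\|u\|_A^2+C_0$. This gives

$$P'\ge3\gamma^2\|u_t\|^2+\frac12\|u\|_A^2+\frac\lambda4\langle G,u_-\rangle-4E(t)-C_0. \tag{11}$$

Suppose that $\int_0^\infty\|u_t\|^2=\infty$. Choose $t_0$ with $-4E(t_0)-C_0\ge1$. For $t>t_0$ set

$$y=\gamma^2\|u\|^2+\int_{t_0}^t\|u\|^2,\qquad q=\gamma^2\|u_t\|^2+\int_{t_0}^t\|u_t\|^2 .$$

Then $y'=2P$, and (11) gives $y''\ge2+6q$. In particular $y'\to\infty$. By Cauchy–Schwarz,

$$\big(y'-\|u(t_0)\|^2\big)^2\le4yq\le\tfrac23\,yy''.$$

So $yy''\ge\frac54(y')^2$ for large $t$. Then $y^{-1/4}$ is positive, concave and strictly decreasing on a half-line, which is impossible. Hence

$$\int_0^\infty\|u_t\|^2<\infty. \tag{12}$$

**Step 3: the plate stays away from the ground.** Call $t$ *good* if $G(t)$ is a force at $u(t)$, (11) holds at $t$, and $P'(t)\le1$. By (11) and Lemma 4, there is $\kappa>0$ such that $h\ge\kappa$ at all good times.

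There are arbitrarily large good times. Otherwise $P(t)\ge t-C$. But (12) gives $\|u(t)\|=o(\sqrt t)$, and it gives times $t_k\to\infty$ with $\|u_t(t_k)\|\le1$. At these times $P(t_k)=o(t_k)$, a contradiction.

Let $t_0$ be a large good time. By (12), $\int_{t_0}^{t_0+2}\|u_t\|$ is small. Lemma 5 then gives $h\ge\kappa/2$ and $\|u\|_A^2\le M$ on $[t_0,t_0+2]$.

Fix $0\le\chi\in C_c^\infty(1,2)$ with $\int\chi=1$. For all sufficiently large good $t_0$,

$$\int\chi(t-t_0)P'\,dt=\int(\chi-\gamma^2\chi')(t-t_0)\,\langle u,u_t\rangle\,dt\le C\int_{t_0}^{t_0+2}\|u_t\|<1.$$

So there is another good time in $(t_0+1,t_0+2)$. By induction, $h\ge\kappa/2$ and $\|u\|_A^2\le M$ for all $t\ge t_0$.

**Step 4: limit points are equilibria.** Let $t_k\to\infty$. By Step 3 and (12), along a subsequence $u(t_k+s)\to u_\infty\in\mathcal V$ in $X$ and weakly in $H^2$, uniformly for $s\in[0,2]$.

The forces $G(t)$ are bounded in $X^*$. Hence, for $v\in\mathcal V$,

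$$J(v)\ge J(u_\infty)-\int\chi(t-t_k)\langle G(t),v-u_\infty\rangle\,dt-o(1).$$

Test the equation with $\chi(t-t_k)(v-u_\infty)$. The terms containing $u_t$ and $u_{tt}$ tend to zero by (12). We obtain

$$J(v)\ge J(u_\infty)+\lambda^{-1}\langle Au_\infty,v-u_\infty\rangle .$$

So $u_\infty$ is an equilibrium. ∎

## 4. Proof of Theorem B

The first eigenfunction of a clamped plate may change sign, so we need a different test function. For $\tau=0$ it is the square of the torsion function, an idea I take from Schnieders and Sweers [13].

**Lemma 6.** *There is $\varphi\in C^\infty(\overline D)\cap H_0^2$ with $cd^2\le\varphi\le Cd^2$ and $A\varphi\ge c>0$.*

*Proof.* Let $\ell=\tau/(2\beta)$. Solve $-\Delta\vartheta+\ell\vartheta=1$ in $D$ with $\vartheta=0$ on $\partial D$. By Hopf's lemma, $\vartheta$ is comparable to $d$. The function $1-\ell\vartheta$ solves the homogeneous equation with boundary value $1$, so it is positive on $\overline D$.

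Put $\varphi=\vartheta^2$. Then

$$\Delta\varphi=2|\nabla\vartheta|^2+2\ell\varphi-2\vartheta,\qquad \Delta|\nabla\vartheta|^2=2|D^2\vartheta|^2+2\ell|\nabla\vartheta|^2 .$$

Hence

$$A\varphi=\beta(\Delta^2-2\ell\Delta)\varphi=\beta\big(4|D^2\vartheta|^2+4\ell|\nabla\vartheta|^2+2(1-\ell\vartheta)\big)\ge c.\qquad∎$$

Let $u$ be an equilibrium with force $G$. Testing with $\varphi$ gives

$$\lambda\langle G,\varphi\rangle+\int hA\varphi=\int A\varphi. \tag{13}$$

Both terms on the left are nonnegative, so $\int h\le K$ with $K$ depending only on $D,\beta,\tau$. Take $\zeta$ and $c$ from Lemma 2(d). Since $\zeta\le C\varphi$,

$$C\langle G,\varphi\rangle\ge\langle G,\zeta\rangle\ge J(u)-J(u+\zeta)\ge c.$$

Now (13) bounds $\lambda$. Thus $\lambda^*<\infty$, with a bound that is uniform for bounded $\varepsilon$.

Next consider a maximal solution starting from rest, so that $E_0<0$. As long as $h\ge1/2$, (6) and (10) give

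$$\|u\|_A^2\le C\lambda(1+\|u\|_A).$$

For small $\lambda$ this prevents $\min h$ from reaching $1/2$. The solution is then global, and Theorem A gives $\lambda\in\Lambda$. So $\lambda^*>0$.

The last assertion of Theorem B follows from Theorem A. ∎

## 5. Proof of Theorem C

Let $D=(-1,1)$, and let $\Gamma$ be the Green function of $A$. We use the known fact that $A^{-1}$ maps nonzero nonnegative functions to functions that are positive in $D$. This is due to Boggio for $\tau=0$; see [14] for $\tau\ge0$.

The function $\partial_y^2\Gamma(x,y)$ is uniformly Lipschitz in $x$ and vanishes for $x=\pm1$. Also $\Gamma=\partial_y\Gamma=0$ for $y=\pm1$. Hence

$$|\Gamma(x,y)|\le Cd(x)d(y)^2. \tag{14}$$

### 5.1 Compactness

**Lemma 7.** *For bounded $\varepsilon$ and $\lambda\ge\lambda_->0$, the equilibria form a precompact subset of $H_0^2$ and satisfy a uniform bound $h\ge\kappa>0$.*

*Proof.* By Section 4, $\lambda$ is bounded. By (13) and (14), $|u|\le Cd$. We can therefore fix a smooth cutoff $0\le\chi\le1$, equal to $1$ near $\partial D$, such that $\chi|u|\le1/4$ for all these equilibria.

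Put $v=2\chi u$. Then

$$-u=(u-v)-2(1-\chi)u\le(u-v)+C\varphi.$$

Using (5), (6) and (13),

$$\|u\|_A^2=-\lambda\langle G,u\rangle\le\lambda J(v)+C\le C(1+\|u\|_A).$$

So $\|u\|_A$ is bounded. Then (7) bounds $\langle G,u_-\rangle$, and Lemma 4 gives $h\ge\kappa$. Hence $G$ is bounded in $X^*$, and (9) gives compactness. ∎

In particular $\lambda^*\in\Lambda$ for every $\varepsilon$.

### 5.2 The static threshold

Write $W=-u$ and $f(W)=(1-W)^{-2}$, and indicate the dependence on $\varepsilon$ by a subscript. Equilibria are the zeros of

$$F_\varepsilon(\lambda,W)=AW-\lambda g_\varepsilon(-W)\in H^{-2}.$$

By Lemma 1, $F_\varepsilon\to F_0=AW-\lambda f(W)$ in $C^1$, uniformly on bounded subsets of $\mathbb R\times H_0^2$ on which $1-W$ is bounded away from $0$.

We first recall the structure of the reduced problem (compare [7]). Monotone iteration from $0$ gives a minimal solution $W_\lambda$ for each $0<\lambda\le\lambda_0^*$. It is even and increases with $\lambda$. By minimality it converges to $W^*=W_{\lambda_0^*}$ as $\lambda\uparrow\lambda_0^*$.

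By positivity of $A^{-1}$, the largest eigenvalue $r_\lambda$ of the problem $\lambda f'(W_\lambda)\xi=rA\xi$ is simple, with a positive even eigenfunction $\xi$. It increases with $\lambda$. For $\lambda<\lambda_0^*$, convexity of $f$ gives

$$A(W^*-W_\lambda)>\lambda f'(W_\lambda)(W^*-W_\lambda).$$

Testing with $\xi$ shows that $r_\lambda<1$.

At $\lambda_0^*$ the eigenvalue is $1$, since otherwise the implicit function theorem would give solutions beyond $\lambda_0^*$. So $L=A-\lambda_0^*f'(W^*)$ is nonnegative, and its kernel is spanned by the corresponding $\xi>0$. Any solution $W$ at $\lambda_0^*$ satisfies

$$\int\xi\,\big[f(W)-f(W^*)-f'(W^*)(W-W^*)\big]=0 .$$

Strict convexity gives $W=W^*$.

We now perturb in $\varepsilon$. Since $\int f(W^*)\xi>0$, the map

$$(\lambda,W)\mapsto\big(F_0(\lambda,W),\ \langle W-W^*,\xi\rangle\big)$$

has an invertible derivative at $(\lambda_0^*,W^*)$. Let $\mathcal N$ be a sufficiently small ball around this point. The contraction principle gives $s_0>0$ such that, for small $\varepsilon$ and $|s|\le s_0$, the system

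$$F_\varepsilon(\lambda,W)=0,\qquad\langle W-W^*,\xi\rangle=s$$

has exactly one solution in $\mathcal N$. Its first component $\lambda_\varepsilon(s)$ is continuous in $s$ and tends to $\lambda_0(s)$ as $\varepsilon\to0$.

Uniqueness at $\lambda_0^*$ gives $\lambda_0(s_0)<\lambda_0^*$. Fix $\lambda'$ strictly between these two numbers. For $\lambda\le\lambda'$ we have $r_\lambda\le r_{\lambda'}<1$, so the linearizations at $W_\lambda$ are uniformly invertible. Hence, for small $\varepsilon$, every $\lambda\in(0,\lambda']$ has a locally unique equilibrium near $W_\lambda$. Thus $\Lambda_\varepsilon$ contains

$$I_\varepsilon=(0,\lambda']\cup\lambda_\varepsilon([-s_0,s_0]),$$

which is an interval because $\lambda_\varepsilon(s_0)<\lambda'$.

Choose an equilibrium $W^\varepsilon$ at $\lambda_\varepsilon^*$. We have $\lambda_\varepsilon^*\ge\lambda_\varepsilon(0)\to\lambda_0^*$. By Lemma 7 and uniqueness at $\lambda_0^*$,

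$$(\lambda_\varepsilon^*,W^\varepsilon)\to(\lambda_0^*,W^*)\qquad\text{as }\varepsilon\to0.$$

So for small $\varepsilon$ this point lies on the curve just constructed. Hence $\lambda_\varepsilon^*\in I_\varepsilon$, which proves part 1.

All the equilibria constructed here are even, by local uniqueness.

### 5.3 The dynamic threshold

Let $\tau=\gamma=0$. Rescaling $t$ and $\lambda$, we take $\beta=1$. By Theorem B, it remains to show that the solution starting from rest is global for $\lambda\le\lambda_\varepsilon^*$.

This solution is unique, and hence even. Uniqueness follows from Gronwall's lemma, because $DJ$ is locally Lipschitz for the Lipschitz norm and $\|v'\|_\infty^2\le\delta\|v\|_A^2+C_\delta\|v\|^2$.

We replace the comparison principle by an invariant cone, as in the theory of inertial manifolds [15].

**Spectral bounds.** On even functions, the eigenvalues of $A$ are $\mu_j=k_j^4$, where $\tan k_j=-\tanh k_j$ and $k_j\in(j\pi-\pi/4,j\pi)$. So $\mu_2>900$. The trial function $(1-x^2)^2$ gives $\mu_1\le31.5$.

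Let $e_1>0$ be the normalized first eigenfunction. Testing $AW^*=\lambda_0^*f(W^*)$ with $e_1$ and using $f(W)\ge27W/4$ gives $\lambda_0^*\le4\mu_1/27\le14/3$. So $\lambda_\varepsilon^*\le4.7$ for small $\varepsilon$.

For $v\in H_0^2$ we have

$$\|v\|_\infty\le\|v\|^{1/2}\|v'\|^{1/2}\le\|v\|^{3/4}\|v\|_A^{1/4}. \tag{15}$$

In particular, $\int e_1\ge1/\|e_1\|_\infty\ge\mu_1^{-1/8}>0.64$.

**The bound $\max W^*<1/2$.** The function $W^*$ is even and has positive fourth derivative. So its derivative is convex on $[0,1]$ and vanishes at both ends. Hence the maximum is $m=W^*(0)$.

The difference $W^*-m(1-3x^2+2x^3)$ is clamped on $[0,1]$ and has positive fourth derivative. It is therefore nonnegative.

The inequality $\langle LW^*,W^*\rangle\ge0$ says that

$$\int_0^1p(W^*)\le0,\qquad p(w)=\frac{w(3w-1)}{(1-w)^3}.$$

The function $p$ is nonnegative and increasing on $[1/3,1)$. On $[0,1/3]$ we have $p\ge-1/6$, because

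$$1-9w+21w^2-w^3\ge1-9w+\tfrac{62}3w^2>0.$$

Suppose $m\ge1/2$. Then $W^*\ge27/64>0.42$ on $[0,1/4]$, and $p(0.42)>0.55$. So $\int_0^1p(W^*)>0.55/4-1/8>0$, a contradiction.

Take $\mathcal N$ and $\varepsilon$ small in Section 5.2. Then each $\lambda\le\lambda_\varepsilon^*$ has an even equilibrium $W$, uniformly bounded in $H^2$, with

$$-0.01\le W\le\tfrac12,\qquad\text{and so}\qquad0.98\le f(W)\le4.$$

**Setup.** Let $w=-u$ be the solution starting from rest. Suppose that $\max w$ reaches $3/5$, for the first time at $t_1$.

By Lemma 5(i), $\|w\|_A$ is bounded on $[0,t_1]$, uniformly in $\varepsilon\le1$ and $\lambda\le4.7$. So $w(t)$ and $W$ lie in a fixed convex set $\{\|v\|_A\le R,\ v\le3/5\}$. On this set, Lemma 1 gives

$$g_\varepsilon(-v)=f(v)+\mathcal R(v),$$

where $\mathcal R:H_0^2\to H^{-2}$ and its derivative are bounded by a number $\delta$ that tends to $0$ with $\varepsilon$.

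Write $y=W-w=a(t)e_1+b$ with $b\perp e_1$. Then

$$y_t+Ay=\lambda\big(f(W)-f(w)\big)+\lambda\big(\mathcal R(W)-\mathcal R(w)\big),\qquad y(0)=\lambda A^{-1}\big(f(W)+\mathcal R(W)\big).$$

Moreover $\lambda(f(W)-f(w))=Vy$, with $0\le V\le4.7f'(3/5)<147$.

**The coefficient $a$ stays positive.** At time $0$,

$$\frac{a(0)}\lambda\ge\frac{0.98\cdot0.64}{31.5}-O(\delta),\qquad\frac{\|b(0)\|}\lambda\le\frac{4\sqrt2}{900}+O(\delta).$$

So $a(0)>\|b(0)\|$ for small $\delta$. Put $\Phi=a^2-\|b\|^2$ and test the equation with $ae_1-b$. If $\lambda\delta\le1/2$, then

$$\begin{aligned}\tfrac12\Phi'&\ge-\mu_1a^2+\|b\|_A^2+\int V(a^2e_1^2-b^2)-\tfrac12\big(\mu_1a^2+\|b\|_A^2\big)\\&\ge-48a^2+(450-147)\|b\|^2\ \ge\ -48\Phi.\end{aligned}$$

Thus $\Phi>0$, and hence $a>0$, throughout $[0,t_1]$.

**The remainder $b$ stays small.** Split $b=b_1+b_2$, where $b_1$ is produced by the terms containing $f$ and $b_2$ by those containing $\mathcal R$. Since $\|e^{-tA}\|_{H^{-2}\to H^1}\le Ct^{-3/4}e^{-t}$, we have $\|b_2\|_\infty=O(\delta)$ uniformly in time.

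Since $0<f(w)\le6.25$, both $|f(W)-f(w)|$ and $f(W)$ are at most $5.3$. Therefore

$$\|\partial_tb_1+Ab_1\|\le36,\qquad\|Ab_1(0)\|\le36,$$

because $4.7\cdot5.3\sqrt2<36$. Duhamel's formula gives $\|b_1\|\le36/\mu_2$. Testing with $Ab_1$ gives

$$\frac{d}{dt}\|b_1\|_A^2\le-\mu_2\|b_1\|_A^2+36^2,$$

so $\|b_1\|_A\le36/\sqrt{\mu_2}$. By (15),

$$\|b_1\|_\infty\le36\cdot900^{-7/8}<0.094.$$

It follows that on $[0,t_1]$, for small $\varepsilon$,

$$w=W-ae_1-b\le0.594+O(\delta)<3/5.$$

This contradicts the definition of $t_1$. So $w<3/5$ at all times, and the solution is global by Theorem A. ∎

## 6. The model with a dielectric layer

We finally consider the stationary problem of [1, §5], without self-stretching and with the boundary data of [1, Example 5.5]. A beam $u\ge-H$ on $D=(-L,L)$ is held at potential $V$ above a dielectric layer whose top is at height $-H$. The potential solves $\operatorname{div}(\sigma\nabla\psi)=0$, satisfies $0\le\psi\le V$, and vanishes at the bottom of the layer. In the gap, $\sigma$ is a constant $\sigma_2$.

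An equilibrium that does not touch the layer solves

$$Au=-g,\qquad g=\tfrac{\sigma_2}2(1+u_x^2)\,\psi_z(x,u(x))^2 .$$

**Proposition D.** *The total energy has a minimizer for every $V$. For large $V$, every equilibrium, and in particular every minimizer, touches the layer.*

*Proof.* Let $v=\min(u,0)$. Take the function that prescribes the boundary data for $v$, and extend it by $V$ above the graph of $v$. This competitor bounds the Dirichlet energy of $u$ by

$$CV^2(1+\|v'\|^2)\le CV^2(1+H\|u''\|_{L^1}).$$

So the total energy is coercive. The direct method, as in the proof of [1, Theorem 5.1], gives a minimizer.

Now let $u>-H$ be an equilibrium. All constants below are independent of $V$ and $u$. Lemma 6 gives

$$\int g\varphi=-\int uA\varphi\le H\int A\varphi. \tag{16}$$

By (14), $|u|\le Cd$. For $x$ in a compact subset of $D$ we also have $|\partial_x^2\Gamma(x,y)|\le Cd(y)^2$. So $u$ is uniformly bounded in $C^2_{loc}(D)$.

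Fix an interval $I=(-L,-L+\delta)$ on which all such $u$ satisfy $u\ge-H/2$. Consider the rectangle over $I$ between the bottom of the layer and the height $-H/2$. In this fixed rectangle, $1-\psi/V$ is a nonnegative solution of the transmission equation, and it equals $1$ on the bottom side. By comparison and the strong maximum principle, $1-\psi/V\ge c>0$ at a fixed point of height $-3H/4$.

In the gap, $\psi$ is harmonic. Fix a compact subinterval $I'\subset I$. The gap satisfies a uniform interior ball condition along the graph over $I'$. Harnack's inequality and Hopf's lemma give $g\ge cV^2$ on $I'$. Now (16) bounds $V$. ∎
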